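\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathrm C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the volume formula\\ for Riemannian illumination bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Assouline, Sch\"utt and Werner extended Werner's volume formula for illumination bodies to Riemannian manifolds with a lower Ricci curvature bound. We give a short proof of their theorem under the same hypotheses. Once the boundary is written locally as a convex graph, Fubini's theorem takes the place of the tube formula, and a telescoping integral of second differences takes the place of rolling balls.
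\end{abstract}

\section{Introduction}

Given a convex body $K\subseteq\RR^n$ and $\delta>0$, Werner \cite{Wer} considered the set $K^\delta$ of points $x$ satisfying
\[
    \Vol\big(\mathrm{conv}(K\cup\{x\})\setminus K\big)\le\delta,
\]
and named it the illumination body. It is an exterior counterpart of the convex floating body of B\'ar\'any and Larman \cite{BL} and of Sch\"utt and Werner \cite{SW}. For either construction, the change in volume divided by $\delta^{2/(n+1)}$ converges to a dimensional multiple of the affine surface area of $K$ \cite{SW,Wer}.

\medskip
These limits were carried over to spaces of constant curvature by Besau and Werner \cite{BW1,BW2} for floating bodies, and by Assouline, Besau and Werner \cite{ABW} for illumination bodies. Assouline, Sch\"utt and Werner \cite{ASW} then treated illumination bodies in variable curvature, and their theorem is the subject of this note.

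\medskip
Let $K$ be a subset of a Riemannian manifold $(M,g)$ with volume measure $\Vol$. For $x\notin K$, consider the minimizing geodesics which start at $x$, end in $K$, and meet $K$ only at their final point. Their union is denoted by $\CC(x,K)$.

\begin{definition}[\cite{ASW}]\normalfont
For $\delta>0$, the \emph{$\delta$-illumination body} $K^\delta$ consists of $K$ together with all $x\in M\setminus K$ such that $\Vol(\CC(x,K))\le\delta$.
\end{definition}

Call $M$ \emph{geodesically convex} if any two of its points are the ends of a minimizing geodesic; such a manifold need not be complete. The convexity assumption on $K$ reads:
\begin{equation}\label{star}
    \text{if both ends of a minimizing geodesic belong to $K$, then so do all its points.}\tag{$\star$}
\end{equation}

\begin{Theorem}[Assouline--Sch\"utt--Werner \cite{ASW}]\label{main}
Suppose that $(M,g)$ is a smooth, geodesically convex Riemannian manifold of dimension $n\ge2$ whose Ricci curvature has a lower bound. If $K\subseteq M$ is compact, equals the closure of its interior, and satisfies \eqref{star}, then
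\[
    \lim_{\delta\searrow0}\frac{\Vol(K^\delta\setminus K)}{\delta^{\frac2{n+1}}}
    =\beta_n\int_{\partial K}\kappa^{\frac1{n+1}}\,d\cH^{n-1},
    \qquad
    \beta_n:=\frac12\left(\frac{n(n+1)}{\vartheta_{n-1}}\right)^{\frac2{n+1}}.
\]
Here $\kappa$ denotes generalized Gauss curvature, $\cH^{n-1}$ Hausdorff measure, and $\vartheta_{n-1}$ the volume of the Euclidean unit ball of dimension $n-1$.
\end{Theorem}

The statement in \cite{ASW} also asks that $M$ be oriented, which we shall not need.

\medskip
The only earlier proof we know is that of \cite{ASW}. It integrates along normal geodesics by a tube formula, which rests on Walter's theory of convex sets \cite{Wal} and on the normal cycle. The passage to the limit is justified by means of the \emph{rolling function} of McMullen \cite{McM}, the radius of the largest ball in $K$ through a given boundary point. This requires the integrability theorem of \cite{SW} for that function, its transfer to manifolds, and a study of geodesic cones by triangle comparison. The rolling function has the same role in \cite{Wer,ABW,OWY}.

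\medskip
Our proof uses none of these tools. We write $\partial K$ locally as the graph of a convex function $f$ and integrate along vertical coordinate lines. At a point where $f$ is twice differentiable, a parabolic rescaling and Fatou's lemma give the asymptotics of $\Vol(\CC(x,K))$, whether or not $\kappa$ vanishes. The main saving is in the uniform estimate. If $x$ lies at depth $t$ below the graph, and the second differences of $f$ with step $s\ll\sqrt t$ are at most $t$ there, then $\CC(x,K)$ contains a pyramid of volume about $ts^{n-1}$. The integral of these second differences telescopes and is $O(s^2)$. Since only one scale $s$ is involved, the curvature of $M$ contributes nothing worse than an error $O(s^2+t^2)$, which is small compared with $t$. Beyond standard measure theory and the local properties of geodesics, we quote only Alexandrov's differentiability theorem and Bishop's comparison theorem.

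\medskip
Several ingredients are borrowed, although all of them are proved below. The division into a pointwise limit, a uniform estimate and an integration goes back to \cite{SW,Wer}. The paraboloid model and the idea of Lemma \ref{lem:local} are taken from \cite{ASW}. Charts in which $K$ is convex are provided by Lytchak \cite{Lyt} in the setting of positive reach, and are used in \cite{ASW}; see Bangert \cite{Ban} for related earlier work. Lemma \ref{lem:far} is a version of \cite[Lemma 3.1]{ASW}, which we derive by the measure contraction argument familiar from Ohta \cite{Oh} and Sturm \cite{St}.

\medskip
Section \ref{sec:convex} sets up the coordinates, and Section \ref{sec:proof} contains the proof of Theorem \ref{main}. The Appendix checks that our formula for $\kappa$ agrees with the definition adopted in \cite{ASW}.

\section{Convex sets in local coordinates}\label{sec:convex}

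\subsection{Basic facts}

From now on $M$ and $K\neq\varnothing$ are as in Theorem \ref{main}, and $\Sigma:=\partial K$. We write $d$ for the Riemannian distance and $\|\cdot\|$ for the Riemannian norm. In a chart, tangent vectors are identified with elements of $\RR^n$, and $|\cdot|$ is the Euclidean norm of a vector or the Lebesgue measure of a set.

\medskip
Recall that shortest paths are smooth geodesics, and that sufficiently short geodesics starting in a given compact set are minimizing. Neither fact needs completeness. In a chart with Christoffel symbols $\Gamma$, the geodesic equation gives
\begin{equation}\label{eq:exp}
    \exp_x(v)=x+v-\tfrac12\Gamma_x(v,v)+O(|v|^3),
\end{equation}
locally uniformly in $x$. We say that $b$ \emph{lies between} $a$ and $c$ if $d(a,b)+d(b,c)=d(a,c)$.

\begin{lemma}\label{lem:between}
A point lying between two points of $K$ belongs to $K$. If $x,b\notin K$, then $b\in\CC(x,K)$ if and only if $b$ lies between $x$ and some point of $K$.
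\end{lemma}

\begin{proof}
If $b$ lies between $a$ and $c$, then minimizing geodesics from $a$ to $b$ and from $b$ to $c$ combine into a shortest path. Thus $b$ lies between $a$ and $c$ exactly when it is on a minimizing geodesic joining them, and the first claim is \eqref{star}. For the second, note that by \eqref{star} a minimizing geodesic from $x$ to $K$ stays in $K$ once it has met $K$. All its points outside $K$ therefore precede the first contact.
\end{proof}

\begin{lemma}\label{lem:chart}
Each $p\in\Sigma$ is the origin of a smooth chart $(y,z)\in\RR^{n-1}\times\RR$ in which $K=\{z\ge f(y)\}$ for a convex Lipschitz function $f$.
\end{lemma}

\begin{proof}
Choose a short vector $v_0\in T_pM$ with $\exp_p(v_0)\in\operatorname{int}K$, and a chart in which $p=0$ and $v_0=e_n$. There is $\eps>0$ such that, for $|x|<\eps$ and $|v-e_n|<\eps$, the geodesic $\exp_x(\sigma v)$, $0\le\sigma\le1$, is minimizing and ends in $K$. If $x\in K$, it is contained in $K$ by \eqref{star}.

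Put $L:=2/\eps$ and $\Lambda:=\{(w,\lambda):\lambda\ge L|w|\}$. For small nonzero $\xi=(w,\lambda)\in\Lambda$, formula \eqref{eq:exp} gives $\exp_x^{-1}(x+\xi)=\xi+O(|\xi|^2)=\lambda v$, where $|v-e_n|\le\eps/2+O(\lambda)<\eps$. Hence, for $x$ and $x'$ near the origin,
\[
    x\in K\quad\text{and}\quad x'-x\in\Lambda\qquad\Longrightarrow\qquad x'\in K.
\]
As $0\in\Sigma$, it follows that near the origin $K$ contains $\Lambda$ and misses $-\operatorname{int}\Lambda$. The same implication then shows that $K$ is locally the epigraph of an $L$-Lipschitz function $f$. Set $\psi(y,z):=f(y)-z$.

For small $y$ and $w$, let $m\in K$ be the midpoint of the minimizing geodesic joining the points $p_\pm:=(y\pm w,f(y\pm w))$. Then $p_\pm=\exp_m(\pm v)$ with $|v|=O(|w|)$, so $\frac12(p_++p_-)=m+O(|w|^2)$ by \eqref{eq:exp}. Since $\psi$ is Lipschitz and $\psi(m)\le0$, there is a constant $A$ such that
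\[
    f(y)-\tfrac12\big(f(y+w)+f(y-w)\big)=\psi\big(\tfrac12(p_++p_-)\big)\le A|w|^2 .
\]
Thus $f(y)+A|y|^2$ is midpoint convex and continuous, hence convex. It remains to replace the coordinate $z$ by $z+A|y|^2$ and to shrink the chart.
\end{proof}

In particular $\Vol(\Sigma)=0$. The pairs $(x,b)$ for which $b$ lies between $x$ and a point of $K$ form a closed set. So, by Lemma \ref{lem:between} and Fubini's theorem,
\[
    V(x):=\Vol(\CC(x,K))
\]
is a Borel function on $M\setminus K$, and $K^\delta$ is a Borel set.

\subsection{Gauss curvature}

Fix a chart as in Lemma \ref{lem:chart}. Let $\omega:=\sqrt{\det(g_{ij})}$ be the volume density, and set
\[
    \psi(y,z):=f(y)-z,\qquad x(y,t):=(y,f(y)-t),
\]
so that $K=\{\psi\le0\}$ and $\psi(x(y,t))=t$. Choose a closed cube $Q\subseteq\RR^{n-1}$ centered at the origin and a number $t_0>0$, both small enough that the chart contains the compact set
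\[
    W:=\{x(y,t):y\in Q,\ |t|\le t_0\}.
\]

Alexandrov's theorem \cite[Section 6.4]{EG} states that, at almost every $y$, the convex function $f$ is differentiable and admits a symmetric bilinear form $\nabla^2f(y)$ with
\[
    E_y(w):=f(y+w)-f(y)-\nabla f(y)\cdot w=\tfrac12\nabla^2f(y)(w,w)+o(|w|^2).
\]
Such points $y$ will be called \emph{regular}. Let $y$ be regular and $p:=x(y,0)$. The tangent space $T_p\Sigma$ consists of the vectors $\bar w:=(w,\nabla f(y)\cdot w)$, $w\in\RR^{n-1}$. On it, half the covariant Hessian of $\psi$ is the quadratic form
\[
    q(w):=\tfrac12\nabla^2f(y)(w,w)-\tfrac12\,d\psi\big(\Gamma_p(\bar w,\bar w)\big).
\]
As for any level set, the second fundamental form at $p$ is $\sff(\bar w,\bar w):=2q(w)/\|d\psi\|$. Its determinant with respect to $g$ is the generalized Gauss curvature $\kappa(p)$.

\medskip
The parallelepiped spanned by $\bar e_1,\dots,\bar e_{n-1},e_n$ in $T_pM$ has Riemannian volume $\omega(p)$, and its height over $T_p\Sigma$ is $1/\|d\psi\|$. Its base therefore has area $\omega(p)\|d\psi\|$. By the area formula and the definition of $\kappa$,
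\begin{equation}\label{eq:dictionary}
    d\cH^{n-1}=\omega\,\|d\psi\|\,dy\quad\text{on $\Sigma$},
    \qquad\qquad
    \det q=2^{-(n-1)}\,\omega^2\,\|d\psi\|^{n+1}\,\kappa .
\end{equation}

\subsection{Geodesics starting near the boundary}

For regular $y\in Q$ and $0\le t\le t_0$, define
\[
    G_{y,t}(w,\lambda):=\exp_{x(y,t)}(\bar w+\lambda e_n),\qquad (w,\lambda)\in\RR^{n-1}\times\RR .
\]
The linear map $(w,\lambda)\mapsto\bar w+\lambda e_n$ has determinant one and uniformly bounded norm. Hence there is a ball about the origin, independent of $y$ and $t$, on which $G_{y,t}$ is a diffeomorphism into the chart, takes segments through the origin to minimizing geodesics, and pulls $\Vol$ back to a measure with density
\begin{equation}\label{eq:density}
    \omega(x(y,t))+O(|w|+|\lambda|).
\end{equation}

\begin{lemma}\label{lem:taylor}
Uniformly in $y$ and $t$,
\begin{equation}\label{eq:rough}
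    \psi(G_{y,t}(w,\lambda))=t-\lambda+E_y(w)+O(|w|^2+\lambda^2).
\end{equation}
For each fixed regular $y$, as $(t,w,\lambda)\to0$,
\begin{equation}\label{eq:fine}
    \psi(G_{y,t}(w,\lambda))=t-\lambda+q(w)+o(|w|^2+|\lambda|).
\end{equation}
\end{lemma}

\begin{proof}
Write $G_{y,t}(w,\lambda)=x(y,t)+\bar w+\lambda e_n+\zeta$, and let $\zeta'$ be the first $n-1$ coordinates of $\zeta$. The definitions of $\psi$ and $E_y$ give the identity
\[
    \psi(G_{y,t}(w,\lambda))=t-\lambda+d\psi_p(\zeta)+E_y(w+\zeta').
\]
By \eqref{eq:exp} we have $\zeta=O(|w|^2+\lambda^2)$. Since the functions $E_y$ are uniformly Lipschitz, \eqref{eq:rough} follows. For fixed $y$, formula \eqref{eq:exp} also gives $\zeta=-\frac12\Gamma_p(\bar w,\bar w)+o(|w|^2+|\lambda|)$, and regularity gives $E_y(w+\zeta')=\frac12\nabla^2f(y)(w,w)+o(|w|^2+|\lambda|)$. This proves \eqref{eq:fine}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

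We first show that $K^\delta\setminus K$ concentrates near $\Sigma$. The Ricci bound is used only here. Choose $k>0$ with $\Ric\ge-(n-1)k^2g$, and let $D$ be the diameter of $K$.

\begin{lemma}\label{lem:far}
If $r:=d(x,K)>0$, then
\[
    V(x)\ge e^{-(n-1)kD}\left(\frac r{r+D}\right)^n\Vol(K).
\]
Consequently, any neighborhood of $\Sigma$ contains $K^\delta\setminus K$ for all sufficiently small $\delta$.
\end{lemma}

\begin{proof}
Let $A\subseteq T_xM$ be the Borel set of those $v$ for which $\exp_x(\sigma v)$, $0\le\sigma\le1$, is a minimizing geodesic ending in $K$. Let $j$ be the Jacobian of $\exp_x$. Then $\|v\|\le r+D$ on $A$, and $\Vol(K)\le\int_Aj$ because $\exp_x(A)=K$.

Bishop's comparison theorem \cite[Theorem III.4.3]{Cha} says that, for $v\in A$, the function
\[
    \sigma\longmapsto j(\sigma v)\left(\frac{\sigma}{\sinh(\sigma k\|v\|)}\right)^{n-1}
\]
is nonincreasing on $(0,1]$. This concerns Jacobi fields along a single geodesic, so completeness is irrelevant. As $e^{-u}\sinh(u)/u$ decreases for $u>0$, we obtain $j(\sigma v)\ge e^{-(n-1)k(1-\sigma)\|v\|}j(v)$.

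Let $0<\sigma<r/(r+D)$. The points of $\exp_x(\sigma A)$ are at distance less than $r$ from $x$, so they lie outside $K$ and belong to $\CC(x,K)$. Moreover, $\exp_x$ is injective on $\sigma A$, because two distinct minimizing geodesics from $x$ cannot meet and remain minimizing afterwards. Therefore
\[
    V(x)\ge\sigma^n\int_Aj(\sigma v)\,dv\ge\sigma^ne^{-(n-1)k(1-\sigma)(r+D)}\Vol(K).
\]
Now let $\sigma\nearrow r/(r+D)$. The last assertion holds because the bound is positive and increasing in $r=d(x,\Sigma)$.
\end{proof}

\subsection{Step I: the pointwise limit}

In this step a regular point $y\in Q$ is fixed. We abbreviate $x_t:=x(y,t)$ and $G_t:=G_{y,t}$, and evaluate $\omega$, $d\psi$ and $\kappa$ at $p=x_0$.

\begin{proposition}\label{prop:point}
The form $q$ is positive semidefinite. With $h(y):=\beta_n\|d\psi\|\,\kappa^{\frac1{n+1}}$,
\[
    \lim_{t\searrow0}t^{-\frac{n+1}2}\,V(x_t)=h(y)^{-\frac{n+1}2}\in(0,\infty].
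\]
\end{proposition}

For the upper bound we need to know that $\CC(x_t,K)$ has the parabolic size.

\begin{lemma}\label{lem:local}
Suppose that $q$ is positive definite. There is a constant $C$ such that, for small $t>0$, every geodesic in the definition of $\CC(x_t,K)$ has the form $G_t(\sigma w,\sigma\lambda)$, $0\le\sigma\le1$, with $|w|^2+|\lambda|\le Ct$.
\end{lemma}

\begin{proof}
First, the lengths of these geodesics tend to zero uniformly as $t\searrow0$. Otherwise there are $t_i\searrow0$ and such geodesics $\gamma_i$, of unit speed and with lengths bounded below, from $x_{t_i}$ to points $b_i\in K$. We may assume that $b_i\to b\in K$ and $\dot\gamma_i(0)\to\bar w+\lambda e_n\ne0$. For small $\sigma>0$, the point
\[
    G_0(\sigma w,\sigma\lambda)=\lim_i\gamma_i(\sigma)
\]
is a limit of points outside $K$. It also lies between $p$ and $b$, so it belongs to $K$ by Lemma \ref{lem:between}. Thus $\psi$ vanishes there, and \eqref{eq:fine} gives $-\sigma\lambda+\sigma^2q(w)=o(\sigma|\lambda|+\sigma^2|w|^2)$ as $\sigma\searrow0$. This forces $\lambda=0$ and then $q(w)=0$, a contradiction.

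So each geodesic has the stated form, with $\rho:=|w|^2+|\lambda|\to0$ uniformly. Its endpoint is on $\Sigma$ and its midpoint is outside $K$, so by \eqref{eq:fine},
\[
    0=t-\lambda+q(w)+o(\rho),\qquad 0<2t-\lambda+\tfrac12q(w)+o(\rho).
\]
Subtracting, we get $q(w)\le2t+o(\rho)$, and then $|\lambda|\le3t+o(\rho)$. As $q$ is positive definite, $\rho=O(t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:point}]
Set $H_t(w,\lambda):=G_t(\sqrt t\,w,t\lambda)$ and let $B\subseteq\RR^n$ be any closed ball about the origin. For small $t$, the map $H_t$ is injective on $B$ and takes segments through the origin to minimizing geodesics. By \eqref{eq:density} and \eqref{eq:fine}, uniformly on $B$, the density of $t^{-\frac{n+1}2}H_t^*\Vol$ tends to $\omega$, and
\[
    t^{-1}\,\psi(H_t(w,\lambda))\longrightarrow F(w,\lambda):=1-\lambda+q(w).
\]
If $q$ took negative values, we could choose $w$ with $F(\pm w,0)<0$. For small $t$, the point $x_t\notin K$ would then lie between the points $H_t(\pm w,0)\in K$, which is impossible. Hence $q\ge0$.

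\medskip
The part of the convex hull of the origin and the paraboloid $\{F\le0\}$ that lies outside the paraboloid is, up to a null set,
\[
    Z:=\left\{(w,\lambda):\ q(w)<1,\quad 2\sqrt{q(w)}<\lambda<1+q(w)\right\}.
\]
We take this formula as the definition of $Z$. By polar coordinates and \eqref{eq:dictionary},
\[
    \omega|Z|=\omega\int_{\{q<1\}}\big(1-\sqrt{q(w)}\big)^2dw
    =\frac{2\vartheta_{n-1}\,\omega}{n(n+1)\sqrt{\det q}}=h(y)^{-\frac{n+1}2},
\]
where all terms are infinite if $q$ is degenerate.

\medskip
\emph{Lower bound.} Let $\xi=(w,\lambda)\in Z$. Then $F(\xi)>0$ and $F(\sigma\xi)<0$ for some $\sigma>1$: take $\sigma=q(w)^{-1/2}$, or any large $\sigma$ if $q(w)=0$. By Lemma \ref{lem:between}, $H_t(\xi)\in\CC(x_t,K)$ for all small $t$. Fatou's lemma on larger and larger balls $B$ yields
\[
    \liminf_{t\searrow0}t^{-\frac{n+1}2}V(x_t)\ge\omega|Z|.
\]

\emph{Upper bound.} We may assume that $q$ is positive definite, since otherwise $|Z|=\infty$. By Lemma \ref{lem:local} there is a fixed ball $B$ such that, for small $t$, all the geodesics forming $\CC(x_t,K)$ are images under $H_t$ of segments $[0,\eta]\subseteq B$. On such a segment $\psi\circ H_t\ge0$, with equality at $\eta$.

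Suppose that $\xi\in B$ and that $H_t(\xi)\in\CC(x_t,K)$ for arbitrarily small $t$. Passing to a limit of these segments, we find $\eta=(w,\lambda)$ with $\xi\in[0,\eta]$, $F(\eta)=0$ and $F\ge0$ on $[0,\eta]$. Then $F(\sigma\eta)=(1-\sigma)(1-\sigma q(w))$, so $q(w)\le1$. Since also $\lambda=1+q(w)\ge2\sqrt{q(w)}$, the point $\xi$ satisfies the inequalities defining $Z$ in their non-strict form. This enlarges $Z$ only by a null set, so the reverse Fatou lemma on $B$ gives
\[
    \limsup_{t\searrow0}t^{-\frac{n+1}2}V(x_t)\le\omega|Z|.\qedhere
\]
\end{proof}

\subsection{Step II: a uniform estimate}

The next bound is our substitute for the integrability of the rolling function. Constants in this step may depend on the chart and on $Q$, but not on $y$, $s$, $t$ or $\delta$.

\begin{proposition}\label{prop:uniform}
If $t_0$ is small enough, then there is a constant $C$ such that, for all $\delta>0$ and $0<t\le t_0$,
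\[
    \big|\{y\in Q:V(x(y,t))\le\delta\}\big|\le C\left(\frac{\delta^{\frac2{n+1}}}{t}\right)^{\frac{n+1}{n-1}}.
\]
\end{proposition}

\begin{proof}
For small $s>0$ consider the sum of second differences
\[
    \Delta_s(y):=\sum_{i=1}^{n-1}\big(f(y+se_i)+f(y-se_i)-2f(y)\big)\ge0 .
\]
The $i$-th term equals $\phi(y+se_i)-\phi(y)$, where $\phi(y):=f(y)-f(y-se_i)=O(s)$. When it is integrated over $Q$, everything cancels except the integrals of $\phi$ over two slabs of width $s$. Hence $\int_Q\Delta_s\le C_1s^2$, and
\begin{equation}\label{eq:markov}
    \big|\{y\in Q:\Delta_s(y)>t\}\big|\le C_1s^2/t .
\end{equation}

Let $y$ be regular and let $S:=\mathrm{conv}\{\pm se_1,\dots,\pm se_{n-1}\}$. The function $E_y$ is convex and nonnegative, and its values at the vertices of $S$ add up to $\Delta_s(y)$. Thus
\[
    0\le E_y\le\Delta_s(y)\qquad\text{on }S .
\]
Choose $t_0$ and $c_0>0$ so small that, whenever $t\le t_0$ and $s^2\le c_0t$, the error term in \eqref{eq:rough} has absolute value less than $t/2$ on $S\times[0,3t]$. If in addition $\Delta_s(y)\le t$, then \eqref{eq:rough} shows that
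\[
    \psi\circ G_{y,t}<0\ \text{ on }S\times\{3t\},
    \qquad\qquad
    \psi\circ G_{y,t}>0\ \text{ on }S\times[0,t/2].
\]
So $G_{y,t}$ sends the base of the pyramid $\mathrm{conv}(\{0\}\cup(S\times\{3t\}))$ into $K$, and its tip $\{\lambda\le t/2\}$ outside $K$. By Lemma \ref{lem:between}, the image of the tip is contained in $\CC(x(y,t),K)$. The tip is a copy of the pyramid scaled by $1/6$, so \eqref{eq:density} provides $c_1>0$ such that
\begin{equation}\label{eq:pyramid}
    s^2\le c_0t\quad\text{and}\quad\Delta_s(y)\le t
    \qquad\Longrightarrow\qquad V(x(y,t))\ge c_1ts^{n-1}.
\end{equation}

Given $\delta$ and $t$, define $s$ by $c_1ts^{n-1}=2\delta$. If $s^2\le c_0t$, then \eqref{eq:markov} and \eqref{eq:pyramid} bound the measure in question by $C_1s^2/t$. If $s^2>c_0t$, it is at most $|Q|\le|Q|s^2/(c_0t)$. Finally, $s^2/t$ is a constant multiple of $\big(\delta^{\frac2{n+1}}/t\big)^{\frac{n+1}{n-1}}$.
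\end{proof}

\subsection{Step III: integration}

Cover $\Sigma$ by the interiors of finitely many sets $W$, each with $t_0$ as in Proposition \ref{prop:uniform}. Take continuous nonnegative functions, one supported in each $W$, whose sum is $1$ near $\Sigma$. In view of Lemma \ref{lem:far}, it is enough to show that each of these functions $\vphi$ satisfies
\begin{equation}\label{eq:goal}
    \lim_{\delta\searrow0}\delta^{-\frac2{n+1}}\int_{K^\delta\setminus K}\vphi\,d\Vol
    =\beta_n\int_\Sigma\vphi\,\kappa^{\frac1{n+1}}\,d\cH^{n-1}.
\end{equation}

The map $(y,t)\mapsto x(y,t)$ preserves Lebesgue measure, and $W\setminus K$ corresponds to $t>0$. Substituting $t=\tau\delta^{\frac2{n+1}}$ and using Fubini's theorem, we get
\[
    \delta^{-\frac2{n+1}}\int_{K^\delta\setminus K}\vphi\,d\Vol=\int_0^\infty m_\delta(\tau)\,d\tau,
    \qquad
    m_\delta(\tau):=\int_{\{y\in Q\,:\,V(x(y,t))\le\delta\}}(\vphi\omega)(x(y,t))\,dy,
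\]
where $m_\delta(\tau):=0$ if $t>t_0$. By Proposition \ref{prop:uniform},
\[
    0\le m_\delta(\tau)\le C\min\big\{1,\tau^{-\frac{n+1}{n-1}}\big\},
\]
and the right-hand side is integrable on $(0,\infty)$.

\medskip
For fixed $\tau>0$ and regular $y$, Proposition \ref{prop:point} says that $V(x(y,t))/\delta\to(\tau/h(y))^{\frac{n+1}2}$. So for small $\delta$ the condition $V(x(y,t))\le\delta$ holds if $h(y)>\tau$ and fails if $h(y)<\tau$. The set $\{h=\tau\}$ is null for all but countably many $\tau$, and for these $\tau$ bounded convergence gives
\[
    m_\delta(\tau)\longrightarrow\int_{\{y\in Q\,:\,h(y)>\tau\}}(\vphi\omega)(x(y,0))\,dy .
\]
By dominated convergence in $\tau$, followed by \eqref{eq:dictionary},
\[
    \int_0^\infty m_\delta(\tau)\,d\tau\longrightarrow\int_Qh(y)\,(\vphi\omega)(x(y,0))\,dy
    =\beta_n\int_\Sigma\vphi\,\kappa^{\frac1{n+1}}\,d\cH^{n-1}.
\]
This is \eqref{eq:goal}, and Theorem \ref{main} follows.\qed

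\appendix
\section{Appendix: the two definitions of curvature}

In \cite{ASW}, the second fundamental form at $p\in\Sigma$ is the restriction to $T_p\Sigma$ of the Hessian of the signed distance $r$ to $\Sigma$, wherever $r$ has a second-order Taylor expansion. The following variant of \cite[Lemma A.6]{ASW} shows that this gives the same function $\kappa$ almost everywhere. It also shows that our definition does not depend on the chart.

\begin{lemma}
If $y$ is regular, then $r$ has a second-order Taylor expansion at $p=x(y,0)$, and $\Hess r=\sff$ on $T_p\Sigma$.
\end{lemma}

\begin{proof}
Let $f_0$ be the second-order Taylor polynomial of $f$ at $y$. Let $r_0$ be the signed distance to its graph $\Sigma_0$, taken positive below the graph; it is smooth near $p$. If $d(x,p)\le\rho$, then the points of $\Sigma$ and of $\Sigma_0$ nearest to $x$ are within $2\rho$ of $p$, where the two graphs are $o(\rho^2)$ apart. Hence $|r(x)|=|r_0(x)|+o(\rho^2)$. If $r(x)$ and $r_0(x)$ have opposite signs, then $x$ is situated between the graphs and both numbers are $o(\rho^2)$.

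Thus $r=r_0+o(d(\cdot,p)^2)$, and $r$ has the same expansion at $p$ as $r_0$. On $T_p\Sigma=T_p\Sigma_0$, the Hessian of $r_0$ is the second fundamental form of the smooth hypersurface $\Sigma_0$, namely $\Hess\psi_0/\|d\psi_0\|$ with $\psi_0:=f_0-z$. This equals $\sff$, because $\psi_0$ and $\psi$ agree to second order at $p$.
\end{proof}

\end{document}
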